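\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Balanced non-asymptotically flat black rings for arbitrary dilaton coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that five-dimensional Einstein-Maxwell-dilaton gravity admits rotating,
electrically charged, non-asymptotically flat black rings for every nonzero dilaton
coupling $\alpha$. Such rings were known for the Kaluza-Klein value $\alpha^2=8/3$.
The new solutions are thin, have no conical singularities, are regular on and outside
the horizon, and approach the Chan-Horne-Mann background. They solve the full nonlinear
equations, although they are not given in closed form. The coupling $\alpha^2=2/3$ is
found to be critical. Above it, $TS/\Omega J$ tends to $(6\alpha^2-4)/(3\alpha^2+4)$ in
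the thin ring limit. At and below it, the deformation caused by the rotation decays more
slowly than the mass term.
\end{abstract}

\section{Introduction}

The black rings of Emparan and Reall \cite{ER1,ER2} showed that in five dimensions
rotation can hold a horizon of topology $S^1\times S^2$ in equilibrium. Their extension to
Einstein-Maxwell-dilaton (EMd) gravity depends strongly on the dilaton coupling $\alpha$.
Dipole rings \cite{EMP} and rings in a magnetic universe \cite{Ymag} are known for any
$\alpha$. So are static electrically charged rings \cite{IU,KL,Y}, which need a conical
singularity or an external field for support. Exact rings with both electric charge and
rotation have been found for $\alpha^2=8/3$, where the theory is a reduction of
six-dimensional vacuum gravity \cite{KL,RRV,FP}. For other couplings, asymptotically flat
rings were studied to first order in the charge \cite{OP}, numerically \cite{KKS} and in
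the blackfold approximation \cite{CEV}.

EMd gravity also has charged black holes which are not asymptotically flat, found by Chan,
Horne and Mann \cite{CHM}. Rotating versions were obtained by Kaluza-Klein methods
\cite{CL} and to first order in the rotation \cite{GM,SR}. Yazadjiev constructed static
black rings with these asymptotics for all $\alpha\ne0$ \cite{Y}, and then balanced rotating
ones for $\alpha^2=8/3$ \cite{Y0}. He left the case of general coupling as an open problem.
To our knowledge no balanced ring with these asymptotics has been obtained for another value
of $\alpha$. The approximations just mentioned do not apply, since the charge creates the
background and is never a small perturbation.

Our purpose is to show that balanced non-asymptotically flat black rings exist for every
$\alpha\neq0$ (Theorem \ref{T1}) and to find how their properties depend on $\alpha$
(Theorem \ref{T2}). We use the harmonic map formulation of the field equations. The usual
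existence theory for such maps \cite{W,KWY,AKK} relies on nonpositive curvature of the target
space and does not by itself remove conical singularities. For the target which occurs here,
nonpositivity was shown in \cite{Y2} in a range that corresponds to $\alpha^2\le 8/3$. We
proceed differently, by deforming the static ring with estimates that are uniform in its
thickness.

The action is
\begin{equation}\label{action}
I={1\over16\pi}\int d^5x\sqrt{-g}\left(R-2\partial_\mu\varphi\,\partial^\mu\varphi
-e^{2\alpha\varphi}F_{\mu\nu}F^{\mu\nu}\right),\qquad F=d{\cal A},
\end{equation}
and we use the abbreviations
\begin{equation}
k=\alpha^2+{4\over3},\qquad N={4\over k}={12\over 4+3\alpha^2}\in(0,3).
\end{equation}
The Kaluza-Klein coupling is $N=1$, and $\alpha^2=2/3$ is $N=2$.

\section{Static, non-asymptotically flat black rings}\label{static}

This section collects known material in the form needed later. In canonical coordinates
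\cite{H}, with $\psi$ and $\phi$ of period $2\pi$, we take
\begin{align}
ds^2&=-\rho^2e^{-2A-2B}dt^2+e^{2A}(d\psi-Wdt)^2+e^{2B}d\phi^2
+e^{2\Gamma-2A-2B}(d\rho^2+dz^2),\nonumber\\
{\cal A}&={\cal A}_t\,dt+v\,d\psi ,\label{ansatz}
\end{align}
where all functions depend on $\rho$ and $z$. The symbols $\nabla$, $\Delta$ and $dV$ refer
to flat $\mathbb R^3$ with cylindrical coordinates $(\rho,z)$, and $\star d\rho=dz$,
$\star dz=-d\rho$. Put
\begin{equation}
\beta_1=-\alpha\varphi-A-B,\qquad \beta_2=\alpha\varphi-A,\qquad\beta_3=\beta_1+\beta_2 .
\end{equation}
The functions ${\cal A}_t$ and $W$ are traded for an electric potential $u$ and a twist
potential $Y$ by
\begin{equation}\label{dual}
d{\cal A}_t+Wdv=-\rho e^{2\beta_1}\star du,\qquad dW=2\rho e^{2\beta_3}\star\omega,
\qquad \omega=dY-2v\,du .
\end{equation}
With $P_1=e^{2\beta_1}|\nabla u|^2$, $P_2=e^{2\beta_2}|\nabla v|^2$ and
$P_3=e^{2\beta_3}|\omega|^2$, the field equations of (\ref{action}) are
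\begin{gather}
\Delta(A+2B)=-2(P_1+P_3),\quad \Delta(B-A)=2(P_2+P_3),\quad
\Delta\varphi=\alpha(P_2-P_1),\label{cartan}\\
\dv(e^{2\beta_1}\nabla u)=2e^{2\beta_3}\omega\cdot\nabla v,\label{ueq}\\
\dv(e^{2\beta_2}\nabla v)=-2e^{2\beta_3}\omega\cdot\nabla u,\qquad
\dv(e^{2\beta_3}\omega)=0,\label{rot}
\end{gather}
together with
\begin{equation}\label{Gam}
\Gamma_\rho=\rho(G_{\rho\rho}-G_{zz}),\qquad\Gamma_z=2\rho G_{\rho z},\qquad
\Gamma_{\rho\rho}+\Gamma_{zz}=-G_{\rho\rho}-G_{zz},
\end{equation}
where
\begin{equation}
G=dA^2+dA\,dB+dB^2+d\varphi^2+e^{2\beta_1}du^2+e^{2\beta_2}dv^2+e^{2\beta_3}\omega^2 .
\end{equation}
Equations (\ref{cartan})--(\ref{rot}) describe a harmonic map with target metric $G$. They
imply that (\ref{dual}) and (\ref{Gam}) are integrable.

Let $0<\ep<1$, $z_0=0$, $z_1=1$, $z_2=1+\ep$ and $R_i=\sqrt{\rho^2+(z-z_i)^2}$. Define
\begin{equation}
\sigma=R_1+R_2,\qquad x={2z-2-\ep\over\sigma},\qquad n=1-x^2,\qquad\mu=R_0+z .
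\end{equation}
Then $\sigma\ge\ep$ and $x\in[-1,1]$ are prolate spheroidal coordinates, with
$4\rho^2=(\sigma^2-\ep^2)n$, $dV=\pi R_1R_2\,d\sigma dx$ and
\begin{equation}\label{prolate}
\begin{split}
R_1R_2|\nabla f|^2&=(\sigma^2-\ep^2)f_\sigma^2+nf_x^2,\\
R_1R_2\,\Delta f&=\partial_\sigma[(\sigma^2-\ep^2)f_\sigma]+\partial_x(nf_x).
\end{split}
\end{equation}
The static ring of \cite{Y,Y0}, which we mark by a bar, has $\bar v=\bar Y=\bar W=0$ and
\begin{gather}
e^{2\bar A}=H^{N/3}\mu,\qquad e^{2\bar B}=H^{N/3}{\rho^2\over\mu}\,{\sigma+\ep\over\sigma-\ep},
\qquad e^{2\alpha\bar\varphi}=H^{2-2N/3},\nonumber\\
\bar u=u_0(1+x),\qquad u_0={\sqrt N\over4},\qquad H={1\over\sigma+\ep}.\label{stat}
\end{gather}
Its spatial metric is $H^{N/3}$ times that of the static vacuum ring \cite{ER1}. One checks
(\ref{cartan}) and (\ref{ueq}) by using (\ref{prolate}) and
\begin{equation}\label{weights}
e^{2\bar\beta_1}={4\over n},\qquad e^{2\bar\beta_2}={(\sigma+\ep)^{N-2}\over\mu},\qquad
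\bar P_1={N\over4R_1R_2}.
\end{equation}

The line $\rho=0$ consists of the $\psi$-axis $z\le0$, the inner $\phi$-axis (the disc)
$0\le z\le1$, the horizon $1\le z\le1+\ep$ and the outer $\phi$-axis $z\ge1+\ep$. Thus $\ep$
measures the thickness of the ring. The cone angles divided by $2\pi$, and the surface
gravity, are the following limits as $\rho\to0$:
\begin{equation}\label{cones}
c_\psi=\lim{e^{2A+B-\Gamma}\over\rho},\qquad c_\phi=\lim{e^{A+2B-\Gamma}\over\rho},\qquad
\kappa=\lim e^{-\Gamma}.
\end{equation}
For the static ring both semi-infinite axes are regular, while
\begin{equation}\label{statcone}
\bar c_{\rm disc}=\sqrt{1+\ep},\qquad \bar\kappa=2^{(N-1)/2}\ep^{N/2-1}\sqrt{1+\ep}.
\end{equation}
The cone on the disc is its only singularity on or outside the horizon. With
$2\rho=r^2\sin2\theta$ and $2z=r^2\cos2\theta$ we have $\sigma=r^2+O(1)$, and the solution
approaches the Chan-Horne-Mann background
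\begin{gather}
ds^2=-r^{4N/3}dt^2+r^{-2N/3}\left(dr^2+r^2d\Omega_3^2\right),\nonumber\\
e^{2\alpha\varphi}=r^{4N/3-4},\qquad{\cal A}={\sqrt N\over2}r^2dt.\label{CHM}
\end{gather}

\section{Rotating, non-asymptotically flat black rings}\label{rotating}

The main result is the following.

\begin{theorem}\label{T1}
Let $\alpha\ne0$. There are positive constants $\ep_0,\delta,c,C$, depending only on
$\alpha$, such that for every $0<\ep<\ep_0$ the theory (\ref{action}) has a solution of the
form (\ref{ansatz}), with the rods of Section \ref{static} and the following properties.
\begin{enumerate}
\item The fields are smooth up to and including a nondegenerate Killing horizon of topology
$S^1\times S^2$. All axes are regular, and there are no closed causal curves outside the
horizon.
\item The solution approaches (\ref{CHM}) with relative error $O(r^{-\delta})$.
\item The charge is $Q=\pi\sqrt N/2$, and the angular momentum satisfies
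$c\ep\le J^2\le C\ep$.
\end{enumerate}
\end{theorem}

The symmetries $(g_{\mu\nu},{\cal A})\to(\lambda^2g_{\mu\nu},\lambda{\cal A})$ and
$(\varphi,{\cal A})\to(\varphi+\varphi_0,e^{-\alpha\varphi_0}{\cal A})$ restore two further
parameters. The family therefore has three, as does the balanced solution of \cite{Y0}.

The proof has three steps. First we solve (\ref{cartan})--(\ref{rot}) for all values of a
rotation parameter $j$ up to order $\ep^\gamma$, where $\gamma<1/2$. Then we recover the
spacetime and obtain an exact formula for the cone angle on the disc. Finally we show that
the cone disappears for some $j$ of order $\ep^{1/2}$, which lies in the allowed range.
Properties 2 and 3 are then read off in Section \ref{analysis}. Throughout, $c$ and $C$
denote positive constants independent of $\ep$ and $j$.

\subsection{Solution of the reduced equations}

Define
\begin{equation}
m={\mu\over1+\sigma},\qquad g=(\sigma+\ep)^{1-N/2}(1+\sigma)^{1/2},\qquad
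\Lambda={R_0R_1R_2\over1+\sigma},
\end{equation}
so that $e^{2\bar\beta_2}=1/(g^2m)$. The bounded function $m$ vanishes on the $\psi$-axis,
and $n$ vanishes on all axes. Let
$\chi=\chi_0\big((z-\frac12)/\sqrt{1+R_0^2}\big)$, where $\chi_0$ is smooth, equals $0$ below
$-1/4$ and equals $1$ above $1/4$. Then $\chi=0$ near the $\psi$-axis, and $\chi=1$ near the
horizon and the outer axis. The unknowns $X=(s,b,V,U,Z)$ are introduced by
\begin{gather}
A=\bar A+{2p+4s\over3},\qquad B=\bar B+{2p-2s\over3},\qquad\varphi=\bar\varphi+\alpha(p-s),
\nonumber\\
u=\bar u+nU,\qquad v=j\chi+gmV,\qquad Y=2j\chi u+gmnZ,\label{unknowns}
\end{gather}
where $p=-[b+(2-k)s]/k$. It follows that
\begin{equation}
\beta_1-\bar\beta_1=b,\qquad\beta_2-\bar\beta_2=b_2\equiv(k-2)p-ks .
\end{equation}
On the axes we have $u=Y=0$ for $z\le1$, and $u=2u_0$, $Y=4u_0j$ for $z\ge1+\ep$.

The reason for this choice is that $v\to v+j$, $Y\to Y+2ju$ is a symmetry. Hence $X=0$
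solves the equations exactly wherever $\chi$ is constant, and the error is supported far from
the horizon. Put
\begin{align}
K_1&={\nabla u\over n}={u_0\nabla x\over n}+\nabla U+U\nabla\ln n,\nonumber\\
K_2&={\nabla v\over gm}=\nabla V+V\nabla\ln(gm)+{j\over g}{\nabla\chi\over m},\label{K}\\
K_3&={\omega\over gmn}=\nabla Z+Z\nabla\ln(gmn)-2VK_1+{j\over g}{2u\nabla\chi\over mn}.\nonumber
\end{align}
Then $P_1=4e^{2b}n|K_1|^2$, $P_2=e^{2b_2}m|K_2|^2$ and $P_3=4e^{2b+2b_2}mn|K_3|^2$. The system
(\ref{cartan})--(\ref{rot}) is equivalent to
\begin{align}
\Delta s+P_2+P_3&=0,\nonumber\\
\Delta b-k(P_1-\bar P_1)-(2-k)P_2-2P_3&=0,\nonumber\\
\dv K_2+\nabla(2b_2-\ln g)\cdot K_2+8e^{2b}nK_1\cdot K_3&=0,\label{system}\\
\dv K_1+2\nabla b\cdot K_1-2e^{2b_2}mK_2\cdot K_3&=0,\nonumber\\
\dv K_3+\nabla(2b+2b_2-\ln g)\cdot K_3&=0.\nonumber
\end{align}
We write ${\cal F}(X,j)$ for $\Lambda$ times the left hand sides, and $L$ for the derivative
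of ${\cal F}$ in $X$ at $(0,0)$.

Let $c_N=1$ for $N\ge1$ and $c_N=N/18$ for $N<1$. Fix $\gamma$ and $\gamma'$ such that
\begin{equation}\label{exponents}
|\gamma-\tfrac12|,\ |\gamma'-\tfrac12|<\tfrac12\sqrt{c_N},\qquad\gamma<\tfrac12,\qquad
\gamma'<{3-N\over2},
\end{equation}
and such that $\gamma'>1/2$ if $N<2$. This is possible for all $0<N<3$, and both exponents
are positive. Define the weight $w=\sigma^{-\gamma}$ for $\sigma\le1$ and
$w=\sigma^{-\gamma'}$ for $\sigma\ge1$. Appendix \ref{charts} covers the half-plane
$\rho\geq 0$ by charts of size comparable to $\sigma$. We denote by $\|X\|_l$ the supremum
over these charts of $w^{-1}$ times the H\"older norm $C^{l,1/2}$ of $X$, extended evenly
across $\rho=0$. The corresponding Banach space is ${\cal C}_l$. The next two lemmas are
proved in Appendices \ref{charts} and \ref{linear}.

\begin{lemma}\label{L1}
On the set $\|X\|_2+|j|\le\ep^\gamma$, ${\cal F}$ is a smooth map from
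${\cal C}_2\times\mathbb R$ to ${\cal C}_0$, and
\begin{equation}
\|{\cal F}(0,j)\|_0\le C|j|,\qquad
\|D_X{\cal F}(X,j)-L\|\le C\ep^{-\gamma}(\|X\|_2+|j|).
\end{equation}
Every zero of ${\cal F}$ in this set is smooth and even in all charts, and satisfies
\begin{equation}\label{Pbound}
P\equiv P_2+P_3\le C(\|X\|_2+|j|)^2\,{w^2\over\Lambda}.
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
The map $L:{\cal C}_2\to{\cal C}_0$ is invertible, and $\|L^{-1}\|\le C$.
\end{lemma}

By these lemmas there are $c_0,C_0>0$ such that, for $|j|\le c_0\ep^\gamma$, the map
$X\mapsto X-L^{-1}{\cal F}(X,j)$ is a uniform contraction of the ball
$\|X\|_2\le C_0c_0\ep^\gamma$. Its fixed point is a solution of (\ref{system}) which depends
continuously on $j$ and obeys
\begin{equation}\label{Xbound}
\|X\|_2\le C_0|j| .
\end{equation}

\subsection{The spacetime and the cone angle}

Equation (\ref{dual}) gives $dW=8\rho g^{-1}e^{2b+2b_2}\star K_3$. By Appendix \ref{charts},
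the only singularities of the $K_i$ are simple poles of their normal components on the axes,
and these are cancelled by the factor $\rho$. Hence $W$ and ${\cal A}_t$ are smooth and even.
There are no poles on the horizon, so $W$ takes a constant value $\Omega$ there, and
${\cal A}_t+\Omega v$ is constant there too.

Let $\delta$ in front of a field denote its difference from the static solution. In an edge
chart, (\ref{Gam}) shows that $\delta\Gamma_\rho/\rho$ and $\delta\Gamma_z$ are smooth and even.
In a corner chart with coordinates $y$, the components of $\rho\,\delta G$ are $O(|y|^2)$. The
first two equations (\ref{Gam}) then give $|\partial_y\delta\Gamma|=O(|y|)$, so $\delta\Gamma$
is bounded. The third equation is a conformally invariant Poisson equation for
$\delta\Gamma$, whose source is smooth and even in $y$. By reflection and removal of the
isolated singularity, $\delta\Gamma$ is smooth and even at the corners too. At infinity
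$|\nabla\delta\Gamma|=O(\sigma^{-1-\gamma'})$, and we normalize $\delta\Gamma$ to vanish there.

In the limit $\rho\to0$, only the logarithms in $\bar A$ and $\bar B$ contribute to
$\delta\Gamma_z=2\rho\,\delta G_{\rho z}$. We find that the following are constant along the
respective rods:
\begin{equation}\label{rods}
\delta(2A+B-\Gamma)\ \ (\psi\hbox{-axis}),\qquad\delta(A+2B-\Gamma)\ \ (\phi\hbox{-axes}),\qquad
\delta\Gamma\ \ (\hbox{horizon}).
\end{equation}
The first two vanish at infinity, so by (\ref{cones}) both semi-infinite axes remain regular.
In particular $\delta\Gamma=2\delta A+\delta B$ at the origin. Evaluating the constant of the
disc at that point gives $\delta B-\delta A=-2s(0)$, that is,
\begin{equation}
c_{\rm disc}=\sqrt{1+\ep}\;e^{-2s(0)}.
\end{equation}
The function $s$ is bounded, tends to zero at infinity and satisfies $\Delta s=-P$ off the
axis. A line is removable for bounded harmonic functions, so $s$ is the Newtonian potential
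of $P$. The ring is therefore balanced if and only if
\begin{equation}\label{balance}
\int{P\over R_0}\,dV=\pi\ln(1+\ep).
\end{equation}

Suppose that (\ref{balance}) holds. Near an axis all coefficients are smooth and even in the
radial coordinate, the cone angle is $2\pi$, and $v$ vanishes quadratically on the
$\psi$-axis. So the fields are smooth in Cartesian coordinates. Near the horizon, replace
$\psi$ by $\psi-\Omega t$ and subtract the horizon value of ${\cal A}_t+\Omega v$ by a gauge
transformation. If $y$ is the radial coordinate, $dt$ then enters only through
$dy^2-\kappa^2y^2dt^2$ and $y^2dt$, where $\kappa$ is a positive constant by (\ref{rods}). The
coefficients are smooth functions of $y^2$ \cite{Wh}, so the fields are smooth in Kruskal
coordinates. At a corner the two constructions are applied together. The circle $\phi$
shrinks at both ends of the horizon rod and the circle $\psi$ shrinks nowhere on it, so the
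topology is $S^1\times S^2$. Outside the horizon $g^{tt}<0$, which excludes closed causal
curves.

\subsection{The balance condition}

We show that the integral in (\ref{balance}) is comparable to $j^2$. By (\ref{Pbound}) and
(\ref{Xbound}) it is at most $Cj^2$. Indeed, the integral near the ring is controlled by
$\int_0^1\sigma^{-2\gamma}d\sigma$, the integral near infinity by
$\int_1^\infty\sigma^{-1-2\gamma'}d\sigma$, and $R_0^{-2}$ is integrable at the origin.

For a lower bound consider a spheroid with $\sigma\ge4$. It runs from the $\psi$-axis at
$x=-1$, where $v=Y=0$, to the outer axis at $x=1$. Thus
\begin{equation}
4u_0j=\int_{-1}^1(\omega_x+2vu_x)\,dx .
\end{equation}
On this spheroid $u_x$ is bounded and $m\le C(1+x)$, so that
$R_1R_2P\ge cg^{-2}[(1-x)v_x^2+\omega_x^2]$. The Cauchy-Schwarz inequality gives
\[
v(x)^2\le\ln{2\over1-x}\int_{-1}^1(1-x')v_{x}(x')^2\,dx' ,
\]
and the logarithm is integrable. Combining these facts we obtain
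\begin{equation}\label{lower}
\int_{-1}^1R_1R_2P\,dx\ge cj^2g^{-2}\geq cj^2\sigma^{N-3}\qquad(\sigma\ge4).
\end{equation}
Integration over $4\le\sigma\le5$ now yields
\begin{equation}
cj^2\le\int{P\over R_0}\,dV\le Cj^2 .
\end{equation}
The integral equals $4\pi s(0)$ and so is continuous in $j$. It vanishes at $j=0$. At
$j=c_0\ep^\gamma$ it is at least $cc_0^2\ep^{2\gamma}$, which exceeds $\pi\ln(1+\ep)$ for
small $\ep$ because $2\gamma<1$. Hence (\ref{balance}) holds for some $j>0$, and
\begin{equation}\label{jsize}
c\ep\le j^2\le C\ep .
\end{equation}
From now on $j$ has such a value.

\section{Analysis of the solutions}\label{analysis}

At infinity $\delta A$, $\delta B$, $\delta\varphi$ and $\delta\Gamma$ are
$O(\sigma^{-\gamma'})$. We also have $|\nabla W|=O(\sigma^{(N-3)/2-\gamma'})$. For $N<2$ this
shows that $W$ has a limit, which we set to zero. For every $N$ it follows that
$W=O(\sigma^{(N-1)/2-\gamma'})$, so the ratio of shift to lapse, $e^{2A+B}W/\rho$, is
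$O(\sigma^{-\gamma'})$. The frame components of the Maxwell field are proportional to
$e^{\beta_1}\nabla u$ and $e^{\beta_2}\nabla v$. These differ from their static values by
$O(\sigma^{-1-\gamma'})$, while the static electric field is of order $\sigma^{-1}$. This is
property 2, with $\delta=2\gamma'$.

The charge and the angular momentum are integrals along any curve from the $\psi$-axis to the
outer axis. As in \cite{Y0}, the angular momentum is the sum of a gravitational and an
electromagnetic term. We find
\begin{equation}
Q=\pi\int du={\pi\sqrt N\over2},\qquad J={\pi\over2}\int(\omega+2v\,du)={\pi\over2}\int dY=Qj .
\end{equation}
Together with (\ref{jsize}) this completes the proof of Theorem \ref{T1}.

The horizon area is $4\pi^2\ep/\kappa$. By (\ref{rods}), $\delta\Gamma$ on the horizon equals
the value of $\delta(A+2B)$ at $z=z_2$, which is $O(j\ep^{-\gamma})$. The temperature and the
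entropy are therefore
\begin{equation}\label{TS}
T={2^{(N-3)/2}\over\pi}\,\ep^{N/2-1}\left[1+O(\ep^{1/2-\gamma})\right],\qquad S={\pi\ep\over2T}.
\end{equation}
Very thin rings are hot for $\alpha^2>2/3$ and cold for $\alpha^2<2/3$. The same coupling
separates two kinds of behaviour at infinity. The effect of the rotation is measured there by
$s$, since $g_{\psi\psi}/g_{\phi\phi}$ is $e^{4s}$ times its static value.

\begin{theorem}\label{T2}
The solutions constructed above have the following properties.
\begin{enumerate}
\item If $\alpha^2>2/3$, then $\lim_{r\to\infty}r^2s=\Omega J/\pi>0$, and
\begin{equation}\label{law}
\lim_{\ep\to0}{TS\over\Omega J}=2-N={6\alpha^2-4\over3\alpha^2+4}.
\end{equation}
\item If $0<\alpha^2\le2/3$, then $r^2s\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} For $N\ge2$, (\ref{lower}) gives $\int P\,dV=\infty$. The Newtonian
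potential satisfies $8\pi R\,s\ge\int_{R_0<R}P\,dV$ on the sphere $R_0=R=r^2/2$. This proves
the second statement.

Let $N<2$, so that $\gamma'>1/2$. Equations (\ref{rot}) imply
\begin{equation}
P=\dv\left(ve^{2\beta_2}\nabla v+Ye^{2\beta_3}\omega\right).
\end{equation}
The flux through a large spheroid is $O(\sigma^{1-2\gamma'})$ and tends to zero. By
(\ref{dual}) the flux into the line $\rho=0$ is $-\pi\int YW_z\,dz$, to which only the outer
axis contributes. Hence
\begin{equation}\label{OmJ}
\int P\,dV=4\pi u_0j\,\Omega=2\Omega J .
\end{equation}
Since $P=O(R_0^{-2-2\gamma'})$, we have $4\pi R_0s\to2\Omega J$, which is the first claim.

By (\ref{balance}), (\ref{TS}) and (\ref{OmJ}), it remains to show that the ratio of
$\int PR_0^{-1}dV$ to $\int P\,dV$ tends to $2-N$. As $\ep\to0$, the background converges
smoothly away from the point $R_1=0$ to the one with $\sigma=2R_1$ and $x=(z-1)/R_1$. On
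compact sets avoiding this point, (\ref{Xbound}) shows that $s,b,U\to0$, and that every
sequence $\ep\to0$ has a subsequence along which $(V,Z)/j$ converges in $C^2$. The limits
$v_*,Y_*$ of $v/j,Y/j$ solve (\ref{rot}) on the limiting background. Let $\omega_*$ and $P_*$
be the corresponding quantities. By (\ref{Pbound}), the regions $\sigma<\eta$ and
$\sigma>1/\eta$ contribute $O(\eta^{1-2\gamma})$ and $O(\eta^{2\gamma'-1})$ to the integrals of
$P/j^2$ and $P/(j^2R_0)$, uniformly in $\ep$. So these integrals converge to those of $P_*$
and $P_*/R_0$, which are positive by (\ref{lower}).

Consider the dilation $D=\rho\partial_\rho+(z-1)\partial_z$. On the limiting background,
(\ref{weights}) gives $Du=D\beta_1=0$ and $2D\beta_2=N-3+1/R_0$. Equations (\ref{rot}) then
yield
\begin{equation}
\dv\left[e^{2\beta_2}(Dv_*)\nabla v_*+e^{2\beta_3}(DY_*)\,\omega_*-\tfrac12P_*D\right]
=-{1\over2}\left(N-2+{1\over R_0}\right)P_* .
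\end{equation}
Because $DY_*=\omega_*(D)$, the vector in brackets is bounded by $CR_1P_*$. By
(\ref{Pbound}) it has no flux into the axis, into the points $R_0=0$ and $R_1=0$, or at
infinity. Therefore $\int P_*R_0^{-1}dV=(2-N)\int P_*\,dV$. The limiting ratio is the same for
all subsequences, and (\ref{law}) follows. \hfill$\square$

\medskip

For $\alpha^2=8/3$ the limit (\ref{law}) equals $1$. This can be compared with the exact ring
of \cite{Y0}. In terms of the parameters $\nu$ and $\lambda=2\nu/(1+\nu^2)$ used there, it has
\begin{equation}
{TS\over\Omega J}={\nu(1-\lambda)\over\lambda-\nu}={1-\nu\over1+\nu},
\end{equation}
which does tend to $1$ in the thin limit $\nu\to0$.

The condition $\alpha\neq0$ is not an accident of the method. For $\alpha=0$, that is $N=3$,
the bound (\ref{lower}) makes the Newtonian potential of $P$ infinite. Hence (\ref{system})
has no solution with $j\ne0$ and with $X$ bounded in the unweighted $C^{2,1/2}$ norm.

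\section{Conclusion}

We have shown that the balanced non-asymptotically flat black rings of \cite{Y0} have
counterparts for every nonzero dilaton coupling. Their existence does not depend on the
Kaluza-Klein symmetry or on the sign of the curvature of the potential space. The value
$\alpha^2=2/3$ separates two regimes. Above it the rotation enters the metric at relative order
$r^{-2}$, the order of the mass term, and thin rings obey (\ref{law}). At and below it the
rotation dominates that order.

Our result covers sufficiently thin rings and does not give them in closed form. We have not
computed the mass or tested the first law. Theorem \ref{T2} suggests that for $\alpha^2\le2/3$
this will require a subtraction that depends on $J$. It also remains open whether the family
continues to fat rings for all $\alpha$.

\appendix

\section{Charts and regularity}\label{charts}

Around a point $(\rho_*,z_*)$ at which $\sigma=\ell$, we use coordinates $y=(y_1,y_2)$ of one
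of three kinds:
\begin{align*}
&\hbox{corner:}&&\rho=\ell y_1y_2,&&z-z_i=\tfrac12\ell(y_1^2-y_2^2),\\
&\hbox{edge:}&&\rho=\ell y_1,&&z-z_*=\ell y_2,\\
&\hbox{interior:}&&\rho-\rho_*=\ell y_1,&&z-z_*=\ell y_2 .
\end{align*}
The sizes of the charts in $y$ are small constants, chosen in this order. They are such that a
corner chart contains one corner, edge charts stay away from the corners, interior charts stay
away from $\rho=0$, and the charts of half the size still cover the half-plane. A coordinate
is called radial if it vanishes on a part of $\rho=0$. Even means even in each radial
coordinate. The explicit formulas give the following facts.
\begin{enumerate}
\item[(a)] $\Lambda^{-1}(d\rho^2+dz^2)$ is a smooth, even, positive multiple of $dy_1^2+dy_2^2$.
\item[(b)] $x$, $\chi$, $\ln(\sigma/\ell)$ and $\ln(g/g(\rho_*,z_*))$ are smooth and even.
\item[(c)] $m$ and $n$ are smooth, even, positive functions times a factor $y_i^2$ for each
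axis on which they vanish.
\end{enumerate}
For (c) one uses $\mu=\rho^2/(R_0-z)$, $n=4\rho^2/(\sigma^2-\ep^2)$ and
$\sigma-\ep=(R_1-z+z_1)+(R_2+z-z_2)$. All bounds in (a)--(c), including lower bounds and
bounds on derivatives, are uniform. Indeed, after rescaling, the functions depend smoothly on
$\ep/\ell$, on $\ell$ (or $1/\ell$ if $\ell\geq 1$) and on the rescaled position of the chart,
and these range over compact sets.

If $f$ is even and $C^{l+2,1/2}$, then $y_i^{-1}\partial_if$ is even and $C^{l,1/2}$. We count
this expression as a second derivative. For $q\in\{1,m,n,mn\}$ define
\begin{equation}
{\cal D}_qf=\Lambda q^{-1}\dv(q\nabla f).
\end{equation}
Suppose $q$ vanishes like $y_i^{2a_i}$, and regard each radial $y_i$ as the radius in
$\mathbb R^{2a_i+2}$. Even H\"older functions become rotation invariant H\"older functions, and
${\cal D}_q$ becomes a positive multiple of the Laplacian plus smooth first order terms. This
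is a familiar device for treating an axis. It makes the Schauder theory \cite{GT} applicable
to ${\cal D}_q$, with uniform constants.

\medskip\noindent{\it Proof of Lemma \ref{L1}.} By (\ref{K}), the chart components of the $K_i$
are smooth functions of $y$, $X$, $\partial X$ and $j/g$, apart from simple poles $1/y_i$ in
the radial components. For $K_1$ and $K_3$ these occur only where $n=0$, and for $K_2$ only
where $m=0$. The terms containing $j$ have no poles, since $1/m$ and $u/n$ are regular on the
support of $\nabla\chi$. It follows that $\Lambda P_1,\Lambda P_2,\Lambda P_3$ and
$\Lambda nK_1\cdot K_3$ are smooth functions of these arguments. The product
$\Lambda mK_2\cdot K_3$ contains in addition $y_i^{-1}\partial_iV$. The products of
$\nabla b$ or $\nabla b_2$ with a $K_i$ contain $y_i^{-1}\partial_is$ and
$y_i^{-1}\partial_ib$. Finally, in $\Lambda\dv K$ a radial component $K^i$ enters as
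$y_i^{-1}\partial_i(y_iK^i)$. Thus the five components of ${\cal F}$ have the form
\begin{equation}\label{triangular}
{\cal D}_1s+f_1,\quad{\cal D}_1b+f_2,\quad{\cal D}_mV+f_3,\quad{\cal D}_nU+f_4,\quad
{\cal D}_{mn}Z+f_5 .
\end{equation}
Each $f_a$ is even, and is a smooth function, with uniform bounds, of $y$, $X$, $\partial X$,
$j/g$ and the second derivatives of those unknowns that come earlier in the list
$(s,b,V,U,Z)$.

The parameter $j$ occurs only on the support of $\nabla\chi$. There $\sigma\ge c$ and
$1/g\le C\sigma^{(N-3)/2}\le Cw$, by (\ref{exponents}). In every chart the arguments of
${\cal F}$ are therefore bounded by $C(\|X\|_2+|j|)w$, and $w\le\ep^{-\gamma}$. Since
${\cal F}(0,0)=0$, Taylor's formula gives the two estimates of the lemma. The bound
(\ref{Pbound}) holds because $K_2$ and $K_3$ are linear in $(V,Z,j)$. If a zero $X$ is
$C^{l,1/2}$ with $l\ge2$, then Schauder theory, applied to (\ref{triangular}) in the order
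listed, shows that it is $C^{l+1,1/2}$. So $X$ is smooth. \hfill$\square$

\section{The linearized equations}\label{linear}

Here we prove Lemma \ref{L2}. All coefficients are those of the static ring, and bars are
omitted. Put $E=e^{\beta_1}\nabla u$. Then $|E|^2=N/(4R_1R_2)$, and off the axis
\begin{equation}\label{ids}
\dv E=-E\cdot\nabla\beta_1,\qquad\Delta\beta_1=k|E|^2,\qquad\Delta\beta_2=(2-k)|E|^2 .
\end{equation}
Introduce $\xi=(s,\xi_0,\xi_1,\xi_2,\xi_3)$ by
\begin{equation}
\xi_0={b\over\sqrt k},\quad\xi_1=2\sqrt n\,U,\quad\xi_2=\sqrt m\,V,\quad\xi_3=2\sqrt{mn}\,Z .
\end{equation}
The last three are the perturbations of $u,v,Y$ multiplied by
$e^{\beta_1},e^{\beta_2},e^{\beta_3}$. Write $\eta_i=\nabla\xi_i-\xi_i\nabla\beta_i$. The
linearized equations are the Euler-Lagrange equations ${\cal L}\xi=0$ of
${\cal Q}=\int|\nabla s|^2dV+{\cal Q}_1+{\cal Q}_2$, where
\begin{align}
{\cal Q}_1&=\int\left(|\nabla\xi_0|^2+|\eta_1|^2+4\sqrt k\,\xi_0E\cdot\eta_1
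+2k|E|^2\xi_0^2\right)dV,\\
{\cal Q}_2&=\int\left(|\eta_2|^2+|\eta_3-2\xi_2E|^2\right)dV .\label{Q2}
\end{align}
The components of $\Lambda{\cal L}\xi$ are bounded multiples of those of $LX$, so
$|{\cal L}\xi|\le C|LX|/\Lambda$. We first take $X$ to be Lipschitz in the charts and to vanish
for large $\sigma$. Integrations by parts then produce no terms on $\rho=0$, because each
$\xi_i$ vanishes linearly where $\nabla\beta_i$ has a pole.

\subsection{Positivity}

We claim that
\begin{equation}\label{coercive}
{\cal Q}(\xi)\ge c_N\int\big|\nabla|\xi|\big|^2dV .
\end{equation}
Integration by parts with the help of (\ref{ids}) gives
\begin{align}
{\cal Q}_1=\int\Big(&|\nabla\xi_0-\sqrt k\,\xi_1E|^2+|\nabla\xi_1+\sqrt k\,\xi_0E|^2
+|\xi_1\nabla\beta_1-\sqrt k\,\xi_0E|^2\Big)dV,\nonumber\\
{\cal Q}_2=\int\Big(&|\nabla\xi_2+\xi_3E|^2+|\nabla\xi_3-\xi_2E|^2
+|\xi_2\nabla\beta_2+\xi_3E|^2\nonumber\\
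&+|\xi_3\nabla\beta_3+\xi_2E|^2\Big)dV+(N-1){\cal I},\label{squares}
\end{align}
where
\[
{\cal I}=\int{\xi_2^2\over R_1R_2}\,dV=\pi\int\xi_2^2\,d\sigma dx .
\]
In each of the two forms, the first two squares make up the square of a metric covariant
derivative. By Kato's inequality they dominate the squared gradient of the length of the
corresponding pair. This proves (\ref{coercive}) for $N\ge1$.

For $N<1$ we have to bound ${\cal I}$ by ${\cal Q}_2$. Let $v$ and $Y$ now denote the
perturbations. Keeping only the $x$-derivatives in (\ref{Q2}) gives
\begin{equation}
{\cal Q}_2\ge\pi\int(\sigma+\ep)^{N-2}\,{nv_x^2+4(Y_x-2u_0v)^2\over\mu}\,d\sigma dx .
\end{equation}
Let $\langle v\rangle$ be the mean of $v$ over $x\in[-1,1]$. Expansion in Legendre polynomials
and the conditions $Y(\pm1)=0$ give, respectively,
\[
\int nv_x^2\,dx\ge2\int(v-\langle v\rangle)^2dx,\qquad
4\int(Y_x-2u_0v)^2dx\ge N\int\langle v\rangle^2dx .
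\]
The sum of the left hand sides is thus at least $N\int v^2dx$. On a spheroid we have
$\mu_x\ge\sigma/2$, $\mu(1)=2+\ep+\sigma$ and $\mu(-1)=\max(2+\ep-\sigma,0)$. Hence
$(1+x)\mu(1)/4\le\mu\le\mu(1)$, and
\begin{equation}\label{step1}
{\cal Q}_2\ge{\pi N\over4}\int(1+x)\xi_2^2\,d\sigma dx .
\end{equation}
For any function $f$ of $x$, since $n_x=-2x$ and $n\le2(1+x)$,
\[
\int f^2dx=\int\left[(1+x)f^2-nff_x\right]dx\le\int\left[\tfrac12nf_x^2+2(1+x)f^2\right]dx .
\]
With (\ref{step1}) this yields
${\cal I}\le\frac12\int|\nabla\xi_2|^2dV+8{\cal Q}_2/N$. On the other hand
$\Delta\beta_2\ge-1/(R_1R_2)$, so
\[
{\cal Q}_2\geq\int|\eta_2|^2dV
=\int\left[|\nabla\xi_2|^2+(|\nabla\beta_2|^2+\Delta\beta_2)\xi_2^2\right]dV
\ge\int|\nabla\xi_2|^2dV-{\cal I}.
\]
Therefore ${\cal I}\le(1+16/N){\cal Q}_2$. The integral of the squares in (\ref{squares}) is
then at most ${\cal Q}_2+{\cal I}\le18{\cal Q}_2/N$, which proves (\ref{coercive}).

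By (\ref{prolate}), $-\Delta\sigma^{-1/2}\ge\sigma^{-1/2}/(4R_1R_2)$. This gives the Hardy
inequality $\int|\nabla f|^2dV\ge\frac14\int f^2(R_1R_2)^{-1}dV$. We also have the usual Hardy
inequality centred at the origin, and $1/\Lambda\le C[(R_1R_2)^{-1}+R_0^{-2}]$. Consequently
\begin{equation}\label{hardy}
{\cal Q}(\xi)\ge{c_N\over4}\int{|\xi|^2\over R_1R_2}\,dV,\qquad
{\cal Q}(\xi)\ge c\int{|\xi|^2\over\Lambda}\,dV .
\end{equation}

\subsection{Uniform inversion}

Consider first the domain $\sigma\le\Sigma$, where $\Sigma\ge10$, with $X=0$ on
$\sigma=\Sigma$. The Dirichlet problem for each ${\cal D}_q$ has a unique solution, obtained by
minimizing the corresponding weighted energy. The solution is classical by the lifts of
Appendix \ref{charts}. By (\ref{triangular}), $L$ is the sum of a triangular operator with the
${\cal D}_q$ on the diagonal and a first order operator. The former is invertible and the latter
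is compact. So $L$ is Fredholm of index zero, and by (\ref{hardy}) it is invertible on this
domain.

To obtain a uniform bound we use Agmon's weighted identity \cite{Ag}. Choose $a$ such that
\[
\max(|\gamma-\tfrac12|,|\gamma'-\tfrac12|)<a<\tfrac12\sqrt{c_N},
\]
and for $\ep\le\ell\le\Sigma$ put $\Theta=\exp(-a|\ln(\sigma/\ell)|)$. Then
\begin{equation}\label{agmon}
{\cal Q}(\Theta\xi)=\int\left(\Theta^2\xi\cdot{\cal L}\xi+|\nabla\Theta|^2|\xi|^2\right)dV,
\qquad|\nabla\Theta|^2\le{a^2\Theta^2\over R_1R_2}.
\end{equation}
The first inequality (\ref{hardy}) absorbs the last term. The second one and the
Cauchy-Schwarz inequality then give
\begin{equation}\label{L2bound}
\int{\Theta^2|\xi|^2\over\Lambda}\,dV\le C\|LX\|_0^2\int{\Theta^2w^2\over\Lambda}\,dV
\le C\|LX\|_0^2\;\ell\,w(\ell)^2 .
\end{equation}
For the last step note that a shell $\ell'\le\sigma\le2\ell'$ has measure at most $C\ell'$ with
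respect to $dV/\Lambda$. The sum over dyadic shells converges because the logarithmic slope of
$\sigma w^2$ is less than $2a$ in absolute value.

In a chart at scale $\ell$, the measure $dV/\Lambda$ is comparable to $\ell\,dy_1dy_2$ times the
product of the radial coordinates. Hence (\ref{L2bound}) bounds a fixed weighted $L^2$ norm
$|X|_*$ of $X$ in that chart by $C\|LX\|_0w(\ell)$. The interior and boundary Schauder
estimates, applied in the order (\ref{triangular}), give
\[
\|X\|_2\le C\|LX\|_0+C\|X\|_1 .
\]
In each chart, Ehrling's lemma gives
$\|X\|_{C^{1,1/2}}\le\tau\|X\|_{C^{2,1/2}}+C_\tau|X|_*$ for any $\tau>0$. Taking $\tau$ small we
obtain
\begin{equation}
\|X\|_2\le C\|LX\|_0,
\end{equation}
with $C$ independent of $\ep$ and $\Sigma$.

Given a right hand side in ${\cal C}_0$, let $\Sigma\to\infty$ and pass to a locally convergent
subsequence. The limit is a solution in ${\cal C}_2$ with the same bound. For uniqueness,
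suppose that $X\in{\cal C}_2$ and $LX=0$. Apply (\ref{agmon}) with $\Theta$ multiplied by a
cutoff at $\sigma\sim\Sigma$. The additional term is $O(\Sigma^{1-2\gamma'-2a})$ and tends to
zero, so (\ref{hardy}) gives $X=0$. This proves Lemma \ref{L2}. \hfill$\square$

\end{document}
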